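\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Kbar}{\overline{K}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\fsl}{\mathfrak{sl}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
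\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{subsection}

\begin{document}
\title{A short proof of the theorem on non-big subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A number of automorphy lifting theorems require the residual image of a Galois representation to be `big'. Barnet-Lamb's theorem on non-big subgroups says that, for $l$ large compared to $n$, an $n$ dimensional mod $l$ representation without big image is reducible, is induced, or has a tensor factor which comes from an Artin representation.

We give a short proof, based on Jordan's theorem and two counting arguments. It uses neither the classification of finite simple groups nor any substitute for it, and it applies to every finite coefficient field of large characteristic. The original statement needs corrections concerning coefficients and central extensions. We make them, and show by example that they are necessary.
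\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{}
Clozel, Harris and Taylor \cite{cht} introduced `big' subgroups of $\GL_n(k)$, for $k$ a finite field of characteristic $l$, as a hypothesis in their automorphy lifting theorems. The variant `$M$-big' comes from \cite{BLGHT}. (The definition is recalled in \S\ref{sec: big}.) Snowden and Wiles \cite{sw} proved that irreducible algebraic representations with small weights give rise to big subgroups, and White \cite{white} did the same for $M$-bigness.

Barnet-Lamb \cite{bl} went on to describe the subgroups which can fail to be $M$-big when $l$ is large. His argument is an induction through Aschbacher's classes of subgroups. It uses the classification of finite simple groups, Steinberg's tensor product theorem, and a delicate count of elements in tori. Later, Guralnick, Herzig, Taylor and Thorne \cite{ghtt} showed that absolutely irreducible subgroups are `adequate' if $l\geq 2(n+1)$ and $k$ is large enough. This includes the cohomological part of bigness, but not the existence of simple eigenvalues in $k$. Their structure theorem \cite[Proposition 7]{ghtt} offers another approach to Barnet-Lamb's result, but it too rests on the classification, or else on the main theorem of Larsen and Pink \cite{lp}.

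The purpose of this paper is to prove the result directly, without ever identifying the finite groups involved. Write $W(k)$ for the Witt vectors of $k$, and $J(n)$ for Jordan's constant (see Theorem \ref{jordan}).

\begin{thm}\label{main}
Given positive integers $M$ and $n$, there is an integer $C(M,n)$ for which the following holds. Let $k$ be a finite field of characteristic $l>C(M,n)$, and let $k'$ be its extension of degree $n$. Let $\Gamma_0$ be a profinite or discrete group, and $r:\Gamma_0\to\GL_n(k)$ a continuous representation whose image is not an $M$-big subgroup of $\GL_n(k)$. Then at least one of the following is true:
\begin{enumerate}
\item $r$ is not absolutely irreducible;
\item $r\otimes k'\cong\Ind_{\Gamma_0'}^{\Gamma_0}r'$ for a proper open subgroup $\Gamma_0'<\Gamma_0$ and a representation $r':\Gamma_0'\to\GL_m(k')$, where $m\mid n$;
\item $n=mm'$ with $m>1$, and on a central extension $\tilde\Gamma_0$ of $\Gamma_0$ by $\mu_m(k')$ we have $r\otimes k'\cong\bar r_1\otimes r_2$, where
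\[
r_1:\tilde\Gamma_0\to\GL_m(W(k'))\quad\text{and}\quad r_2:\tilde\Gamma_0\to\GL_{m'}(k')
\]
have open kernels, and the image of $r_1$ has order at most $nJ(n)$.
\end{enumerate}
In case (3), the resulting decomposition of the projective representation of $\Gamma_0$ is defined over $k$. Moreover, after enlarging $k'$, one may replace $W(k')$ by the ring of integers of a number field $L$ having a prime with residue field $k'$.
\end{thm}

\begin{rem}\label{corrections}
In \cite[Theorem 1.1.1]{bl} the conclusion is printed with $k'=k$, with $\tilde\Gamma_0=\Gamma_0$, and with $L$ an arbitrary number field having $k$ as a residue field. That literal statement is false. In \S\ref{ss: examples} we give a counterexample, for arbitrarily large $l$, to each of these three features. We have not strengthened the hypotheses: bigness is tested over the given field $k$, which need not contain the eigenvalues of $r$, and $C(M,n)$ is independent of $k$. In addition, the assumption $l\nmid[k:\F_l]$ of \cite{bl} is no longer needed.
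\end{rem}

\begin{rem}
We obtain $C(M,n)$ by compactness and, like \cite{bl}, give no value for it.
\end{rem}

The theorem follows by Clifford theory from a criterion for bigness.

\begin{thm}\label{criterion}
Given positive integers $M$ and $n$, there is an integer $C=C(M,n)$ for which the following holds. Let $k$ be a finite field of characteristic $l>C$, and let $\Gamma<\GL_n(k)$. If every normal subgroup of $\Gamma$ of index at most $C$ is absolutely irreducible, then $\Gamma$ is $M$-big.
\end{thm}

Here is the method. An ultraproduct of counterexamples to the criterion has a subgroup $G$ of finite index which is Zariski dense in a connected reductive group in characteristic zero. As in \cite{sw}, we look for a simple eigenvalue on a highest weight line. The difficulty is to find a rational such line, belonging to a maximal torus which contains enough elements of $G$. There are three ingredients.

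First, a sum over the Sylow $l$-subgroups produces elements of large order with rational eigenvalues. Second, the orbit-stabilizer formula shows that $G$ is dense in the connected centralizers of its semisimple elements, so the first step can be repeated until the centralizer is a torus. Third, a first order deformation cannot change the trace of an element of order prime to $l$. Such elements are dense, and the vanishing of $H^1$ follows.

Each ingredient has a precedent. The sum over Sylow subgroups is an easy case of the transfer computation behind the Hall--Wielandt theorem \cite[\S14.4]{hall}. The idea of bounding centralizers from below by counting conjugacy classes is due to Larsen and Pink \cite{lp}, and it is combined with ultraproducts in \cite{hw,bgt}. We replace their dimension estimate by one tangent space computation. The passage from traces to deformations adapts an argument of Carayol \cite{carayol}, and the density of semisimple elements is also exploited in \cite{ghtt}. We quote no result from these works; all our inputs are textbook theorems.

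Section \ref{sec: big} recalls bigness and reduces it to two conditions. Section \ref{sec: groups} contains the finite group theory. In section \ref{sec: internal} we pass to ultraproducts and prove Theorem \ref{criterion}. In section \ref{sec: main} we deduce Theorem \ref{main}, and end with the examples mentioned in Remark \ref{corrections}.

\section{Big image}\label{sec: big}

\subsection{}
Throughout, $k$ is a finite field of characteristic $l$. We write $\gl_n$ for the algebra of $n\times n$ matrices, on which $\GL_n$ acts by conjugation. The following is \cite[Definition 7.2]{BLGHT}.

\begin{defn}
A subgroup $\Gamma<\GL_n(k)$ is \emph{$M$-big} if:
\begin{itemize}
\item it has no nontrivial quotient of $l$-power order;
\item $H^0(\Gamma,\fsl_n(k))=H^1(\Gamma,\fsl_n(k))=0$;
\item for each irreducible $k[\Gamma]$-submodule $W\subset\gl_n(k)$, there are $h\in\Gamma$ and a simple root $\alpha\in k$ of its characteristic polynomial such that $\beta^M\neq\alpha^M$ for the other roots $\beta$, and $\pi_{h,\alpha}\circ W\circ i_{h,\alpha}\neq0$.
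\end{itemize}
Here $i_{h,\alpha}$ is the inclusion of the $\alpha$-eigenline of $h$ in $k^n$, and $\pi_{h,\alpha}$ is the $h$-equivariant projection onto that line.
\end{defn}

It is convenient to express the last condition in terms of idempotents.

\begin{defn}
Let $F$ be a field and $\Gamma<\GL_n(F)$. An \emph{$M$-projector} of $\Gamma$ is a nonzero idempotent $e\in\gl_n(F)$ for which there are $h\in\Gamma$ and $\alpha\in F$ such that $he=eh=\alpha e$ and $\alpha^M$ is a simple root of the characteristic polynomial of $h^M$.
\end{defn}

\begin{lem}\label{two conditions}
Suppose that $l\nmid n$ and that $\Gamma<\GL_n(k)$ is absolutely irreducible. If $H^1(\Gamma,\gl_n(k))=0$ and the $M$-projectors of $\Gamma$ span $\gl_n(k)$, then $\Gamma$ is $M$-big.
\end{lem}

\begin{proof}
We have $\gl_n(k)=k\oplus\fsl_n(k)$. Hence $H^1(\Gamma,\fsl_n(k))=0$ and $\Hom(\Gamma,k)=0$, and the latter excludes nontrivial quotients of $l$-power order. Schur's lemma gives $H^0(\Gamma,\fsl_n(k))=0$. Finally, if $0\neq X\in\gl_n(k)$, then $\tr(eX)\neq0$ for some $M$-projector $e$. The associated $h$ and $\alpha$ satisfy the conditions on roots, and $e=i_{h,\alpha}\circ\pi_{h,\alpha}$. So $\pi_{h,\alpha}\circ X\circ i_{h,\alpha}$ is multiplication by $\tr(eX)$, and is nonzero.
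\end{proof}

\section{Group theory}\label{sec: groups}

\subsection{}
We begin with Jordan's theorem \cite[Theorem 36.13]{cr}, together with the standard lifting property of groups of order prime to $l$ \cite[\S15.5]{serre}.

\begin{thm}\label{jordan}
There is an integer $J(n)$ such that, for $m\leq n$, every finite subgroup of $\GL_m$ over a field of characteristic zero has an abelian normal subgroup of index at most $J(n)$. A subgroup of $\GL_m(k)$ of order prime to $l$ lifts isomorphically to $\GL_m(W(k))$, and so satisfies the same conclusion.
\end{thm}

\subsection{}
The next two lemmas are our source of rational eigenvalues.

\begin{lem}\label{transfer}
Let $H$ be a finite group, $U$ a Sylow $l$-subgroup, and $B$ its normalizer. If $W$ is a $k[H]$-module with $\dim W<l$, then $W^B=W^H$.
\end{lem}

\begin{proof}
Let $w\in W^B$. It suffices to show that $w$ equals the $H$-fixed vector $\sum_{gB\in H/B}gw$. Group the terms according to the orbits of $U$ on $H/B$. By Sylow's theorems the only fixed coset is $B$, which contributes $w$. The stabilizer $U'$ of any other coset $gB$ lies in a normal subgroup $U''$ of index $l$ in $U$. Taking $u\in U\setminus U''$, we see that the orbit of $gB$ contributes
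\[
(1+u+\dots+u^{l-1})\sum_{x\in U''/U'}xgw=(u-1)^{l-1}\sum_{x\in U''/U'}xgw.
\]
This is zero, because $u-1$ is nilpotent on $W$ and $\dim W\leq l-1$.
\end{proof}

\begin{lem}\label{split finite}
Let $H<\GL_n(k)$, and let $U$ be a Sylow $l$-subgroup of $H$. Suppose that $E=(k^n)^U$ is not $H$-stable. Then $H$ contains an element which is diagonalizable over $k$ and has order at least $(\log_2l)/(n\cdot n!)$.
\end{lem}

\begin{proof}
The normalizer $B$ of $U$ preserves $E$. Define $\chi:B\to k^\times$ by $\chi(b)=\det(b|_E)$, and let $a$ be the order of $\chi$. Put $d=\dim E$, and let $w$ span the line $\wedge^dE\subset\wedge^dk^n$. The vector $w^{\otimes a}$ is fixed by $B$. It is not fixed by $H$, since it determines $E$. It lies in an $H$-module of dimension at most $2^{na}$, so Lemma \ref{transfer} gives $2^{na}\geq l$.

Choose $b\in B$ with $\chi(b)$ of order $a$. Replacing $b$ by a suitable $b^{l^j}$, we may assume that it is semisimple. Its eigenvalues lie in the extension of $k$ of degree $n!$. With $q=\#k$, put
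\[
t=b^{1+q+\dots+q^{n!-1}}.
\]
The eigenvalues of $t$ are the norms to $k$ of those of $b$, so $t$ is diagonalizable over $k$. Moreover $\chi(t)=\chi(b)^{n!}$ has order at least $a/n!$.
\end{proof}

\subsection{}
We also need an observation from Clifford theory \cite{clifford}. Let $k'$ be the extension of $k$ of degree $n$. Call $\Gamma<\GL_n(k)$ \emph{primitive over $k'$} if there is no decomposition of $(k')^n$ into two or more nonzero direct summands which $\Gamma$ permutes.

\begin{lem}\label{clifford}
If $\Gamma$ is primitive over $k'$, then every semisimple unital subalgebra of $\gl_n(k)$ normalized by $\Gamma$ has center $k$.
\end{lem}

\begin{proof}
The center $Z$ is a product of fields. Its primitive idempotents cut $k^n$ into summands permuted by $\Gamma$, so $Z$ is a field. As $k^n$ is a $Z$-vector space, $[Z:k]$ divides $n$. Therefore $Z\otimes_kk'$ is a product of $[Z:k]$ copies of $k'$, and the same argument over $k'$ gives $[Z:k]=1$.
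\end{proof}

\section{Internal subgroups}\label{sec: internal}

\subsection{}
Let $k_1,k_2,\dots$ be finite fields whose characteristics $l_i$ tend to infinity. Fix a nonprincipal ultrafilter on the positive integers; `almost all $i$' will mean all $i$ in some member of it. Write $[X_i]$ for the ultraproduct of sets $X_i$, and $x_i$ for the terms of a sequence representing an element $x$ of it. The field $K=[k_i]$ has characteristic zero. We use \L o\'s's theorem \cite[Theorem 4.1.9]{ck} freely: a first order statement about ultraproducts of sets, maps and elements holds if and only if it holds for almost all $i$.

A subset of $\GL_n(K)$ is \emph{internal} if it has the form $[X_i]$ with $X_i\subset\GL_n(k_i)$. If it is a subgroup, the $X_i$ can be taken to be subgroups. Calligraphic letters denote varieties over $\Kbar$, identified with their points, and topological terms refer to the Zariski topology. If $\cX\subset\GL_n(\Kbar)$ is locally closed, then $\cX\cap\GL_n(K)$ is internal. Indeed, expanding coefficients in a $K$-basis of $\Kbar$ shows that it is defined by finitely many polynomial conditions over $K$.

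We use the following facts in characteristic zero (see \cite{borel,humphreys}). A connected group with a faithful irreducible representation is reductive. For a connected reductive group:
\begin{itemize}
\item all representations are semisimple, and the set of semisimple elements contains a dense open subset;
\item the centralizer of a torus is connected and reductive;
\item the derived group is connected and semisimple, so has finite center, and it is trivial only when the group is a torus;
\item the highest weight of an irreducible representation has multiplicity one, and the other weights are obtained from it by subtracting positive roots. The translates of a highest weight vector under the group $\cU^-$ generated by the negative root subgroups span the representation.
\end{itemize}

\emph{Until the proof of Theorem \ref{criterion}, we fix an internal subgroup $G=[G_i]$ of $\GL_n(K)$ whose closure $\cG$ is connected and acts irreducibly on $V=\Kbar^n$.} Thus $\cG$ is reductive, and $G$ spans $\gl_n(K)$ by Burnside's theorem.

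\begin{defn}
A closed subgroup $\cH<\cG$ is \emph{full} if $G\cap\cH$ is dense in $\cH$. A torus in $\cG$ is \emph{split} if it is diagonal in some basis of $K^n$.
\end{defn}

\subsection{Centralizers are full}
For an internal subset $X=[X_i]$ of $G$, let $\mu(X)$ be the limit of $\#X_i/\#G_i$ along the ultrafilter. This is a finitely additive, translation invariant measure of total mass $1$. We abbreviate $\mu(G\cap\cX)$ to $\mu(\cX)$.

\begin{lem}\label{null}
Every proper closed subset of $\cG$ has measure zero.
\end{lem}

\begin{proof}
A closed set of positive measure contains a minimal such set $\cX$, and we must show that $\cX=\cG$. The translates $g\cX$, for $g\in G$, all have the same positive measure. By minimality, distinct translates meet in measure zero. So there are only finitely many of them. Their union is closed, and it contains $G$ because $\cX$ meets $G$. Hence the union is $\cG$. As $\cG$ is an irreducible variety, $\cX=\cG$.
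\end{proof}

\begin{lem}\label{centralizer}
Let $s\in G$ be semisimple, and suppose that its centralizer $\cZ$ in $\cG$ is connected. Then $\cZ$ is full.
\end{lem}

\begin{proof}
Let $\cC$ be the conjugacy class of $s$ in $\cG$, and consider
\[
\phi:\cC\to\cG/\cZ,\qquad x\mapsto x\cZ.
\]
The fiber through $s$ is $\cC\cap\cZ$. After translation by $s^{-1}$, the tangent spaces at $s$ to $\cC$ and $\cZ$ are the image and the kernel of $1-\Ad s$ on the Lie algebra of $\cG$. These meet in $0$, since $s$ is semisimple. Thus $s$ is isolated in its fiber, and so $\phi$ is generically finite onto its image. Choose an integer $d$ and a dense open $\cC'\subset\cC$ on which $\phi$ is at most $d$-to-one.

Let $C_i$ and $Z_i$ be the conjugacy class and the centralizer of $s_i$ in $G_i$, so that $Z=[Z_i]$ is $G\cap\cZ$. Write $[C_i]\cap\cC'=[C_i']$ with $C_i'\subset C_i$. By Lemma \ref{null}, the set of $g\in G$ with $gsg^{-1}\in\cC'$ has measure $1$. Hence, for almost all $i$, we have $\#C_i'\geq\#C_i/2$, and no left coset of $Z_i$ contains more than $d$ points of $C_i'$. For these $i$,
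\[
\#(C_iZ_i)\geq\frac{\#C_i'\,\#Z_i}{d}\geq\frac{\#C_i\,\#Z_i}{2d}=\frac{\#G_i}{2d}.
\]
So the closure of $\cC Z$ has positive measure, and equals $\cG$ by Lemma \ref{null}. It follows that the closure of $Z$ has dimension at least $\dim\cG-\dim\cC=\dim\cZ$, and is therefore $\cZ$.
\end{proof}

\subsection{Split tori}
We now combine this with Lemma \ref{split finite}.

\begin{lem}\label{split}
Let $\cH\neq1$ be a full connected semisimple subgroup of $\cG$. Then $H=G\cap\cH$ contains an element of infinite order which is diagonalizable over $K$.
\end{lem}

\begin{proof}
Write $H=[H_i]$, let $U_i$ be a Sylow $l_i$-subgroup of $H_i$, and put $U=[U_i]$. If $U=1$, then Theorem \ref{jordan} gives an abelian subgroup of finite index in $H$. This would be dense in the connected group $\cH$, which is absurd. So $U$ is a nontrivial group of unipotent matrices.

By Kolchin's theorem, $U$ has a nonzero fixed vector in every nonzero $U$-stable subspace of $V$. Hence the proper subspace $V^U=(K^n)^U\otimes\Kbar$ has no $U$-stable complement. Since $\cH$ acts semisimply, $V^U$ is not stable under $\cH$, nor therefore under $H$. Thus Lemma \ref{split finite} applies to almost all $H_i$. The elements $t_i$ which it provides have orders tending to infinity, and they define the required element of $H$.
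\end{proof}

\begin{prop}\label{torus}
There is a split torus $\cS<\cG$ whose centralizer $\cT$ in $\cG$ is a full maximal torus.
\end{prop}

\begin{proof}
Let $\cS$ be a full split torus of the largest possible dimension (the trivial torus is allowed). Its centralizer $\cT$ is connected and reductive. As $\cS$ is full, there is an $s\in G\cap\cS$ at which the distinct weights of $\cS$ on $V$ take distinct values. Then $s$ and $\cS$ have the same eigenspaces, and hence the same centralizer. By Lemma \ref{centralizer}, $\cT$ is full. So is its derived group $\cH$, which is the closure of the commutator subgroup of $G\cap\cT$.

Suppose that $\cH\neq1$, and take $t\in G\cap\cH$ as in Lemma \ref{split}. Since $t$ commutes with $\cS$, the group generated by $t$ and $G\cap\cS$ is diagonal in some basis of $K^n$. The identity component of its closure is a full split torus which contains $\cS$ and a positive power of $t$. By maximality, this power lies in $\cS\cap\cH$. But $\cS\cap\cH$ is central in $\cH$, hence finite, whereas $t$ has infinite order. So $\cH=1$, and $\cT$ is a torus. It is maximal because any torus containing it centralizes $\cS$.
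\end{proof}

\subsection{The criterion for bigness}
We check the two conditions of Lemma \ref{two conditions} in turn.

\begin{prop}\label{span}
For almost all $i$, the $M$-projectors of $G_i$ span $\gl_n(k_i)$.
\end{prop}

\begin{proof}
Take $\cS$ and $\cT$ as in Proposition \ref{torus}. No root of $\cT$ is trivial on $\cS$, since its root subgroup would then centralize $\cS$. So some cocharacter $\nu$ of $\cS$ pairs nontrivially with every root. Call a root positive if this pairing is positive, and let $\lambda$ be the highest weight of $V$. Every other weight $\lambda'$ has $\langle\lambda',\nu\rangle<\langle\lambda,\nu\rangle$. The highest weight line is therefore an entire weight space of the split torus $\cS$, and so is spanned by some $v\in K^n$.

As $\cT$ is full, we can choose $h\in G\cap\cT$ with $\lambda(h)^M\neq\lambda'(h)^M$ for all weights $\lambda'\neq\lambda$ of $V$. The eigenvalue $\lambda(h)$ lies in $K$, because $hv=\lambda(h)v$. Hence the $h$-equivariant projection $e$ onto the line of $v$ is an $M$-projector of $G$, as are all its $G$-conjugates.

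Let $R\subset\gl_n(\Kbar)=V\otimes V^*$ be the $\Kbar$-span of these conjugates. It is $\cG$-stable by density. We have $e=v\otimes\xi$, where $\xi$ has weight $-\lambda$. This is the lowest weight of $V^*$, so $\cU^-$ fixes $\xi$. Since $\cU^-v$ spans $V$, we get $R\supset V\otimes\xi$. Since $\cG\xi$ spans $V^*$, we then get $R=V\otimes V^*$. Thus $G$ has $n^2$ linearly independent $M$-projectors. This is a first order statement, so it holds for almost all $G_i$.
\end{proof}

\begin{prop}\label{cohomology}
For almost all $i$, we have $H^1(G_i,\gl_n(k_i))=0$.
\end{prop}

\begin{proof}
It suffices to show that any ultraproduct $c:G\to\gl_n(K)$ of cocycles $c_i:G_i\to\gl_n(k_i)$ is a coboundary. Put $D(g)=c(g)g$, so that the cocycle relation reads
\[
D(gh)=D(g)h+gD(h).
\]
If $g\in G$ is semisimple, then its minimal polynomial is separable, so almost all $g_i$ are semisimple and have order prime to $l_i$. For these $i$, the restriction of $c_i$ to $\langle g_i\rangle$ is a coboundary. Hence $D(g)=gX-Xg$ for some matrix $X$, and $\tr D(g)=0$.

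Now suppose that $\sum_ja_jx_j=0$ is a finite linear relation, with $a_j\in K$ and $x_j\in G$. The set of $g\in G$ for which every $x_jg$ is semisimple is dense in $\cG$, and so spans $\gl_n(K)$. For such $g$,
\[
0=\sum_ja_j\tr D(x_jg)=\tr\Bigl(\sum_ja_jD(x_j)\,g\Bigr)+\tr\Bigl(\sum_ja_jx_j\,D(g)\Bigr).
\]
The last term is zero, and we conclude that $\sum_ja_jD(x_j)=0$. Thus $D$ extends to a $K$-linear endomorphism of $\gl_n(K)$, which is a derivation of the matrix algebra. Every such derivation is inner. So there is a single $X$ with $D(g)=gX-Xg$ for all $g\in G$; that is, $c(g)=gXg^{-1}-X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}]
Suppose that no $C$ works. For each $i$, choose a counterexample $\Gamma_i<\GL_n(k_i)$ to the statement with $C=i$, and put $\Gamma=[\Gamma_i]$. Let $\cG$ be the identity component of the closure of $\Gamma$. Then $G=\Gamma\cap\cG$ is dense in $\cG$, and is an internal normal subgroup of $\Gamma$ of some finite index $d$. Write $G=[G_i]$. For almost all $i$, the group $G_i$ is normal of index $d\leq i$ in $\Gamma_i$. It is then absolutely irreducible by hypothesis, and so spans $\gl_n(k_i)$. Hence $G$ spans $\gl_n(K)$, and $\cG$ acts irreducibly on $V$.

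The two preceding propositions now apply. For almost all $i$, the $M$-projectors of $\Gamma_i$ span $\gl_n(k_i)$, since they include those of $G_i$. Also $H^1(\Gamma_i,\gl_n(k_i))=0$ for almost all $i$, since restriction to $G_i$ is injective once $l_i>d$. By Lemma \ref{two conditions}, almost all $\Gamma_i$ are $M$-big. This is a contradiction.
\end{proof}

\section{The main result}\label{sec: main}

\subsection{}
It remains to extract a tensor factor from a normal subgroup which is not absolutely irreducible.

\begin{proof}[Proof of Theorem \ref{main}]
Take $C(M,n)$ from Theorem \ref{criterion}, put $\Gamma=r(\Gamma_0)$, and suppose that (1) and (2) fail. Then $\Gamma$ is primitive over $k'$. Indeed, if it permuted the summands of a decomposition, it would do so transitively by irreducibility, and $r\otimes k'$ would be induced from the stabilizer of a summand.

By Theorem \ref{criterion}, $\Gamma$ has a normal subgroup $N$, of index less than $l$, which is not absolutely irreducible. By Clifford's theorem $k^n$ is a semisimple $N$-module, so $A=\End_N(k^n)$ is a semisimple algebra different from $k$. It is normalized by $\Gamma$, and so has center $k$ by Lemma \ref{clifford}. As $k$ is finite, Wedderburn's theorems make $A$ a matrix algebra. We may thus identify
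\[
k^n=k^m\otimes k^{m'},\qquad A=\gl_m(k)\otimes1,\qquad m>1.
\]
By the Skolem--Noether theorem, each element of $\Gamma$ has the form $a\otimes b$ with $a\in\GL_m(k)$ and $b\in\GL_{m'}(k)$, each unique up to scalars. This is the projective decomposition over $k$.

Let $P<\GL_m(k)$ be the group of all $a$ which occur. It contains $k^\times$, and the surjection $\Gamma\to P/k^\times$ kills $N$, because $N$ commutes with $A$. So $P$ has order prime to $l$. By Theorem \ref{jordan}, it has an abelian normal subgroup $Q$ of index at most $J(n)$. The span of $Q\otimes1$ is a commutative algebra normalized by $\Gamma$, and is semisimple by Maschke's theorem. Lemma \ref{clifford} shows that $Q$ consists of scalars. Hence $\#(P/k^\times)\leq J(n)$.

Every element of $k^\times$ has an $m$th root in $k'$. To see this, extract roots of prime degree one at a time: for $p$ prime, $x^p-c$ either has a root or is irreducible, so the total degree required divides $m$. It follows that
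\[
\tilde\Gamma_0=\{(\gamma,a,b)\in\Gamma_0\times\SL_m(k')\times\GL_{m'}(k')\mid r(\gamma)=a\otimes b\}
\]
surjects onto $\Gamma_0$. The kernel is the central subgroup $\{(1,\zeta,\zeta^{-1})\mid\zeta\in\mu_m(k')\}$. Let $\bar r_1$ and $r_2$ be the second and third projections. They have open kernels, and $r\otimes k'=\bar r_1\otimes r_2$ on $\tilde\Gamma_0$. The image of $\bar r_1$ is an extension of $P/k^\times$ by $\mu_m(k')$, so its order is prime to $l$ and at most $nJ(n)$. Lifting it to $\GL_m(W(k'))$ by Theorem \ref{jordan} gives $r_1$, and proves (3).

Finally, embed $W(k')$ in $\overline{\Q}_l$. Having finite image, $r_1$ can be realized over a number field $L\subset\overline{\Q}_l$. After enlarging $L$, it preserves a free $\cO_L$-lattice, and the residue field at the prime given by the embedding contains $k'$. By the theorems of Brauer--Nesbitt and Maschke, the reduction of this lattice is isomorphic to $\bar r_1$ over that residue field.
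\end{proof}

\subsection{}\label{ss: examples}
We close with the three examples promised in Remark \ref{corrections}. In each of them $k=\F_l$ with $l$ large, and $r$ is the inclusion of an absolutely irreducible subgroup $\Gamma_0<\GL_n(k)$.

\emph{The field must be extended.} Let $\Gamma_0=\F_{l^2}^\times\rtimes\Gal(\F_{l^2}/\F_l)$, acting on $\F_{l^2}\cong k^2$. An element of $\F_{l^2}^\times$ with an eigenvalue in $k$ is scalar, and every element outside $\F_{l^2}^\times$ has scalar square. So $\Gamma_0$ is not $2$-big. Its projective image has order $2(l+1)$, which rules out (3) once $l$ is large. It permutes the $l+1$ lines of $k^2$ transitively, so $r$ is not induced over $k$. It is, however, induced over $\F_{l^2}$.

\emph{The group must be extended.} Let $l\equiv\pm1\pmod5$, so that $\SL_2(k)$ contains the binary icosahedral group $2.A_5$, which has exponent $60$. Let $\Gamma_0$ be the image of $2.A_5\times\SL_2(k)$ in $\GL(k^2\otimes k^2)$. The $60$th power of any element has the form $1\otimes b$, and so has no simple eigenvalue. Thus $\Gamma_0$ is not $60$-big. Being perfect, it has no proper subgroup of index at most $4$, so $r$ is not induced over any field. Suppose that, over some extension of $k$, we had $r\cong\bar r_1\otimes r_2$, where $r_1$ is a characteristic zero representation of $\Gamma_0$ itself, of dimension $m>1$ and with image of order less than $l$. Then $r_1$ is absolutely irreducible. It kills $\SL_2(k)$, which is generated by elements of order $l$, and so it factors through $A_5$. Since $\SL_2(k)$ does not act by scalars, $m\neq4$. Hence $m=2$. But $A_5$ has no irreducible representation of dimension $2$ in characteristic zero.

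\emph{The number field cannot be prescribed.} For the same primes $l$, take $\Gamma_0=2.A_5<\GL_2(k)$. As before, this group is not $60$-big, and $r$ is not induced. The field $L=\Q$ has $k$ as a residue field. But finite subgroups of $\GL_2(\Z)$ are solvable, while the projective image of $r$ is $A_5$. So $r_1$ cannot take values in $\GL_2(\cO_L)$.

\end{document}
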